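\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A (Prevalent Dynamics Theorem)}
\newtheorem*{thmB}{Theorem B (Almost Sure Poincar\'e-Bendixson Theorem)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{An elementary proof of the prevalent dynamics theorem\\ for flows with invariant $k$-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Yao and Zhang proved that almost every orbit of a smooth flow with an invariant cone of rank $k$ is pseudo-ordered or converges to an equilibrium. We give a short, self-contained proof that uses no exponential separation, Lyapunov exponents or ergodic theory. It needs only $C^1$-smoothness, and it shows that the exceptional orbits contained in a given ball lie on finitely many Lipschitz graphs of codimension $k$. For $k=2$, the almost sure Poincar\'e-Bendixson theorem follows, and we apply it to $C^1$ differential equations with a quadratic cone.
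\end{abstract}

\section{Introduction and Main Results}

This paper concerns the behavior of almost all orbits of a flow on $\R^n$ that preserves a cone $C$ of rank $k$. Such cones, introduced by Fusco and Oliva \cite{FO91} and by Krasnosel'skij, Lifshits and Sobolev \cite{KLS89}, are closed unions of lines whose largest linear subspaces have dimension $k$. ``Almost all'' refers to Lebesgue measure or, equivalently in $\R^n$, to prevalence \cite{C72,HSY92}.

Rank one includes the classical monotone systems. For these, convergence of almost every bounded orbit goes back to Hirsch \cite{H85}, and was formulated in terms of prevalence by Enciso, Hirsch and Smith \cite{EHS08}. In higher rank, one must also allow \emph{pseudo-ordered} orbits, which contain two distinct points whose difference is in $C$. S\'anchez \cite{S09} and Feng, Wang and Wu \cite{FWW17} proved a Poincar\'e-Bendixson theorem for such orbits when $k=2$. Feng, Wang and Wu \cite{FWW21} then showed that generic orbits are pseudo-ordered or convergent, and Wang, Yao and Zhang \cite{WYZ22} proved the same for almost all orbits.

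Both \cite{FWW21} and \cite{WYZ22} assume that the flow $\Phi_t$ is $C^{1,\alpha}$-smooth and strongly monotone, and that $D_x\Phi_t(C\setminus\{0\})\subset\Int C$ for all $t>0$. We keep only the following part of these assumptions (definitions are in Section \ref{sec2}).

\begin{description}
\item[(H)] $\Phi_t$ is a $C^1$-smooth flow on $\R^n$, $C$ is a $k$-solid cone, and $D_x\Phi_1(C\setminus\{0\})\subset\Int C$ for every $x\in\R^n$.
\end{description}

\noindent Assumption (H) is in force in Sections \ref{sec2}--\ref{sec4}. Write $Q$ for the set of points with a pseudo-ordered orbit, and $S$ for the set of points whose $\omega$-limit set is a singleton.

\begin{thmA}
Assume {\rm (H)}. If $D\subset\R^n$ is a bounded open set whose orbit $O(D)$ is bounded, then $D\setminus(Q\cup S)$ is contained in a compact set of Lebesgue measure zero. In particular, $D\cap(Q\cup S)$ is prevalent in $D$, has full Lebesgue measure in $D$, and contains an open dense subset of $D$.
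\end{thmA}

This contains both \cite[Theorem A]{WYZ22} and \cite[Theorem A]{FWW21}. The proof also shows that the exceptional set has Hausdorff dimension at most $n-k$ (Remark \ref{dim}). As in \cite{WYZ22}, combining Theorem A with the known description of pseudo-ordered orbits in rank two gives the following.

\begin{thmB}
In the setting of Theorem A, suppose that $k=2$, that $C$ is complemented, and that $\Phi_t$ is strongly monotone. Then, for almost every $x\in D$, either $\omega(x)$ contains an equilibrium or it is a periodic orbit.
\end{thmB}

The proof in \cite{WYZ22} builds on the smooth ergodic theory developed in \cite{FWW21}. It takes an exponential separation over $\omega(x)$ and distinguishes three cases, according to the signs of the $k$-Lyapunov exponents at regular and irregular points. Each case is then handled with the local nonlinear results of \cite{FWW21}. Feng's extension of the generic theorem to Banach spaces \cite{F23} follows the same scheme.

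Our proof replaces all of this by one statement, the \emph{Tracking Lemma} of Section \ref{sec3}. Suppose that $x\notin Q$, that $y$ is close to $x$ and strongly ordered with it, and that the orbit of $y$ stays near the \emph{set} $O(x)$. A first induction shows that $\Phi_j(y)-\Phi_j(x)$ stays small. A second induction shows that the velocity of $x$, which never enters $\Int C$, is exponentially smaller still. Hence the orbit of $x$ has finite length and converges. Theorem A then follows in Section \ref{sec4} by sorting orbits according to the cells they visit in a finite partition. No result on monotone systems is quoted in its proof.

Several ingredients have precedents. The second induction is a direct form of the familiar principle that a strictly invariant cone forces domination (see, e.g., \cite{BG09}). The uniform margin \eqref{margin} is the strong focusing property of \cite{KLS89,F23}. Testing the velocity against the cone appears in \cite{FWW21,WYZ22}. The first induction is a quantitative version of an observation used in the Probe Lemma of \cite{WYZ22}: an orbit that passes near both points of a strongly ordered pair is pseudo-ordered. Slicing by ordered subspaces is the method of \cite{H85,EHS08,WYZ22}. For classical monotone semiflows, Tak\'a\v{c} \cite{T91} covered the $\omega$-unstable points by countably many Lipschitz hypersurfaces.

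Section \ref{sec5} applies the results to differential equations with a quadratic cone.

\section{Notations and Preliminary Results}\label{sec2}

We use the Euclidean norm. A flow is \emph{$C^1$-smooth} if $(t,x)\mapsto\Phi_t(x)$ is a $C^1$ map, and $D_x\Phi_t$ denotes the derivative of $\Phi_t$ at $x$. We put
\[
O(x)=\{\Phi_t(x):t\ge0\},\qquad O(D)=\bigcup_{x\in D}O(x),\qquad
\omega(x)=\bigcap_{t\ge0}\overline{O(\Phi_t(x))}.
\]
(Using two-sided orbits would strengthen the hypothesis of Theorem A and enlarge $Q$, so that version is covered as well.)

\begin{defn}
A closed set $C\subset\R^n$ with $\R C\subset C$ is a \emph{$k$-cone} if the largest dimension of a linear subspace contained in $C$ is $k\ge1$. It is \emph{$k$-solid} if $P\setminus\{0\}\subset\Int C$ for some $k$-dimensional subspace $P$. It is \emph{complemented} if some subspace of codimension $k$ meets $C$ only at $0$.
\end{defn}

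Points $x,y$ are \emph{ordered} if $x-y\in C$, and \emph{strongly ordered} if $x-y\in\Int C$. Thus $x\in Q$ means that $O(x)$ contains two distinct ordered points. The flow is \emph{strongly monotone} if each $\Phi_t$ with $t>0$ sends distinct ordered points to strongly ordered points.

A set is \emph{shy} if it lies in a Borel set all of whose translates are null for one nonzero, compactly supported Borel measure. A set $W$ is \emph{prevalent in $D$} if $D\setminus W$ is shy. Every Lebesgue null set is shy, as one sees by using Lebesgue measure on the unit ball.

If $C=\R^n$, every point is an equilibrium or lies in $Q$, and Theorem A is trivial. So we assume $C\ne\R^n$. Then $0\notin\Int C$, and the closed set
\[
\Gamma=\R^n\setminus\Int C
\]
is stable under multiplication by all real numbers.

Fix a closed ball $K$ and write $f=\Phi_1$. We need three estimates, all consequences of compactness. First, there is $L>0$ such that
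\begin{equation}\label{bound}
\|D_z\Phi_\tau\|\le L\qquad\text{for } z\in K,\ 0\le\tau\le1.
\end{equation}
Second, by (H), the compact set $\{D_zf\,w: z\in K,\ w\in C,\ \|w\|=1\}$ is disjoint from $\Gamma$, so it has positive distance from $\Gamma$. By scaling, there is $c\in(0,L]$ such that
\begin{equation}\label{margin}
\|w'-D_zf\,w\|\ge c\|w\|\qquad\text{for } z\in K,\ w\in C,\ w'\in\Gamma.
\end{equation}
Set $M=L/c\ge1$ and $\varepsilon=c/(3M)\le c/3$. Third, since $Df$ is uniformly continuous on the convex set $K$, there is $\delta>0$ such that
\begin{equation}\label{taylor}
\|f(z')-f(z)-D_zf\,(z'-z)\|\le\varepsilon\|z'-z\|\qquad\text{for } z,z'\in K,\ \|z'-z\|\le\delta.
\end{equation}
Finally, put $\eta=\delta/(2M)$.

\section{The Tracking Lemma}\label{sec3}

\begin{lem}[\textbf{Tracking Lemma}]\label{track}
Let $x,y$ be strongly ordered points with $\|y-x\|\le\eta$ and $O(x)\cup O(y)\subset K$. Suppose that each point of $O(y)$ is within distance $\eta$ of some point of $O(x)$. Then $x\in Q\cup S$.
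\end{lem}

\begin{proof}
Assume $x\notin Q$. For integers $j\ge0$, put
\[
A_j=D_{\Phi_j(x)}f,\qquad u_j=\Phi_j(y)-\Phi_j(x),\qquad v_j=\frac{d}{dt}\Big|_{t=j}\Phi_t(x).
\]
Since $x\notin Q$, the difference of any two points of $O(x)$ lies in $\Gamma$. Passing to the limit in difference quotients gives $v_j\in\Gamma$. The chain rule gives $v_{j+1}=A_jv_j$.

\medskip
\noindent\emph{Step 1: $u_j\in\Int C$ and $\|u_j\|\le\delta$ for all $j$.}
This holds for $j=0$. Suppose that it holds for $j$. By \eqref{taylor}, and by \eqref{bound} with the mean value inequality,
\begin{equation}\label{step}
\|u_{j+1}-A_ju_j\|\le\varepsilon\|u_j\|,\qquad \|u_{j+1}\|\le L\|u_j\|.
\end{equation}
As $u_j\ne0$ and $\varepsilon<c$, \eqref{margin} rules out $u_{j+1}\in\Gamma$. So $u_{j+1}\in\Int C$.

Now choose $p\in O(x)$ within $\eta$ of $\Phi_{j+1}(y)$. The vector $w'=p-\Phi_{j+1}(x)$ lies in $\Gamma$ and is within $\eta$ of $u_{j+1}$. By \eqref{margin} and \eqref{step},
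\[
c\|u_j\|\le\|w'-A_ju_j\|\le\eta+\varepsilon\|u_j\|.
\]
Hence $\|u_j\|\le2\eta/c$, and so $\|u_{j+1}\|\le2L\eta/c=\delta$. This completes the induction. In particular, \eqref{step} holds for all $j$.

\medskip
\noindent\emph{Step 2: $v_j$ tends to $0$ exponentially.}
For $r\in\R$ we have $-rA_jv_j=-rv_{j+1}\in\Gamma$. So \eqref{margin} gives $c\|w\|\le\|A_j(w+rv_j)\|$ for $w\in C$, and therefore
\begin{equation}\label{angle}
\|w\|\le M\|w+rv_j\|\qquad\text{for } w\in C,\ r\in\R.
\end{equation}
Let $\theta=1-\varepsilon/L\in(0,1)$. Choose $s>0$ so small that $u_0+sv_0\in\Int C$, and define
\[
w_j=\theta^ju_j+sv_j .
\]
The velocity terms cancel in $w_{j+1}-A_jw_j$. Using \eqref{step}, and then \eqref{angle} with $w=\theta^ju_j$ and $r=s$, we obtain
\[
\|w_{j+1}-A_jw_j\|=\theta^j\|\theta u_{j+1}-A_ju_j\|
\le2\varepsilon\theta^j\|u_j\|\le2\varepsilon M\|w_j\|=\tfrac23c\|w_j\|.
\]
By \eqref{margin}, $w_j\in\Int C$ therefore implies $w_{j+1}\in\Int C$. Thus every $w_j$ lies in $C$. Applying \eqref{angle} with $w=w_j$ and $r=-s$ gives $\|w_j\|\le M\theta^j\|u_j\|$, whence
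\[
s\|v_j\|\le\|w_j\|+\theta^j\|u_j\|\le(M+1)\delta\,\theta^j .
\]

\medskip
To conclude, note that for $0\le\tau\le1$ the velocity of the orbit at time $j+\tau$ is $D_{\Phi_j(x)}\Phi_\tau\,v_j$. By \eqref{bound} and Step 2, the curve $t\mapsto\Phi_t(x)$, $t\ge0$, has length at most $L\sum_j\|v_j\|<\infty$. It therefore converges, and $x\in S$.
\end{proof}

\section{Proof of the main Theorems}\label{sec4}

For a closed ball $K$, let
\[
N_K=\{x\in\R^n: O(x)\subset K,\ x\notin Q\cup S\}.
\]

\begin{prop}\label{finite}
The set $N_K$ is a finite union of sets $Z$ with $Z-Z\subset\Gamma$. Consequently, $\overline{N_K}$ has Lebesgue measure zero.
\end{prop}

\begin{proof}
Partition $K$ into finitely many cells of diameter at most $\eta$. Put two points of $N_K$ in the same class if they lie in the same cell and their orbits meet the same collection of cells. There are finitely many classes. If two points $x,y$ of one class were strongly ordered, Lemma \ref{track} would give $x\in Q\cup S$, which is false. Hence each class $Z$ satisfies $Z-Z\subset\Gamma$.

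Since $\Gamma$ is closed, also $\overline Z-\overline Z\subset\Gamma$. Let $P$ be a $k$-dimensional subspace with $P\cap\Gamma=\{0\}$, which exists because $C$ is $k$-solid. The compact set $\overline Z$ meets each translate of $P$ in at most one point, so it is null by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take a closed ball $K\supset O(D)$. Then $D\setminus(Q\cup S)\subset\overline{N_K}$, and this compact set is null by Proposition \ref{finite}. It is therefore shy and nowhere dense, which gives the remaining assertions.
\end{proof}

\begin{rmk}\label{dim}
Let $\pi$ be the orthogonal projection onto $P^\perp$. It does not vanish on the compact set of unit vectors of $\Gamma$, so there is $\Lambda$ with $\|w\|\le\Lambda\|\pi w\|$ for all $w\in\Gamma$. Thus each $\overline Z$ above is the graph of a Lipschitz map from a compact subset of $P^\perp$ to $P$. In particular, $\overline{N_K}$ has finite $(n-k)$-dimensional Hausdorff measure.

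This dimension is attained whenever $n-k\ge2$. Consider $\dot a=a$, $\dot b=Jb$ on $\R^k\times\R^{n-k}$, where $J\ne0$ is skew-symmetric, with $C=\{\|b\|\le\|a\|\}$ and $K$ the unit ball. Then $N_K$ contains all points $(0,b)$ with $\|b\|\le1$ and $Jb\ne0$.
\end{rmk}

For Theorem B we use the same published result as \cite{WYZ22}, stated here for flows on $\R^n$.

\begin{thm}[{\cite[Theorem C]{FWW17}; see also \cite[Theorem 1]{S09}}]\label{PB}
Let a continuous flow on $\R^n$ be strongly monotone with respect to a complemented $2$-solid cone. If $O(x)$ is bounded and pseudo-ordered, and $\omega(x)$ contains no equilibrium, then $\omega(x)$ is a periodic orbit.
\end{thm}

\begin{proof}[Proof of Theorem B]
By Theorem A, almost every $x\in D$ lies in $Q\cup S$. If $x\in S$, the invariant singleton $\omega(x)$ is an equilibrium. If $x\in Q$, Theorem \ref{PB} applies.
\end{proof}

\section{Applications}\label{sec5}

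Let $F$ be a $C^1$ vector field on $\R^n$ such that
\begin{equation}\label{ode}
\dot x=F(x)
\end{equation}
generates a flow. Let $G$ be a real symmetric matrix with $2$ negative and $n-2$ positive eigenvalues. Its negative and positive eigenspaces show that $C=\{w:w^{T}Gw\le0\}$ is a complemented $2$-solid cone. Following S\'anchez \cite[Proposition 7]{S09}, assume that for some continuous function $\lambda:\R^n\to\R$,
\begin{equation}\label{quad}
G\,DF(x)+DF(x)^{T}G+\lambda(x)G\quad\text{is negative definite for every }x\in\R^n.
\end{equation}
The next statement is proved in \cite[Section 5]{WYZ22} for dissipative $C^2$ systems.

\begin{thm}
Assume \eqref{quad}. For almost every $x$ whose orbit under \eqref{ode} is bounded, $\omega(x)$ contains an equilibrium or is a periodic orbit.
\end{thm}

\begin{proof}
The flow is $C^1$-smooth. Let $u(t)$ be the difference of two distinct solutions, or a nonzero solution of the variational equation. Then $\dot u=B(t)u$, where $B(t)$ is the average of $DF$ over a segment (a single point in the second case). Let $\ell(t)$ be the corresponding average of $\lambda$, and put $q=u^{T}Gu$. Averaging \eqref{quad} gives $\dot q+\ell q<0$, so $q(t)\exp\int_0^t\ell$ is strictly decreasing. Hence $q(0)\le0$ implies $q(t)<0$ for all $t>0$. This proves both (H) and strong monotonicity.

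Let $K_i$ be the closed ball of radius $i$ about the origin. A point with bounded orbit lies in $Q\cup S$ unless it belongs to $\bigcup_{i\ge1}N_{K_i}$, which is null by Proposition \ref{finite}. Theorem \ref{PB} now gives the conclusion, as in the proof of Theorem B.
\end{proof}

\end{document}
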